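\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Local $Tb$ theorem with sharp kernel conditions]{Local $Tb$ theorem with sharp kernel conditions and arbitrary measures: Square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-homogeneous local $Tb$ theorems for square functions are known for H\"older continuous kernels and measures with a growth bound. We prove such a theorem for every Radon measure on $\R^n$, and we determine exactly how much decay and continuity the kernel needs. The optimal condition on the modulus of continuity is $\int_0^1\omega(u)(\log (e/u))^{-1/2}\,du/u<\infty$, which is weaker than the Dini condition. The test functions may be complex measures, and for every $1<p<\infty$ we identify the estimate to which $L^p$ testing is equivalent. The proof compares the operator with an average over a random dyadic cube, and then applies this comparison to a second measure built from the test measure.
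\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be any Radon measure on $\R^n$, and let $X$ be its support. Fix a non-negative sequence $(\eta_j)_{j\ge0}$, not identically zero, and a positive non-increasing sequence $(\omega_k)_{k\ge1}$. For $x\in X$, $y\in\R^n$ and $t>0$ put
\[
\Phi_t(x,y)=\sum_{j\ge0}\eta_j\frac{1_{B(x,2^jt)}(y)}{\mu(B(x,2^jt))}.
\]
We consider jointly Borel kernels $s_t\colon X\times\R^n\to\mathbb C$ with
\begin{equation}\label{eq:size}
|s_t(x,y)|\le\Phi_t(x,y)
\end{equation}
and, for $k\ge1$,
\begin{equation}\label{eq:cont}
|s_t(x,y)-s_t(x,z)|\le\omega_k\Phi_t(x,y)\qquad\text{if }|y-z|<2^{-k}t.
\end{equation}
Our hypothesis on the two sequences is
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\eta_j\sqrt{j+1}<\infty,\qquad \sum_{k\ge1}\frac{\omega_k}{\sqrt k}<\infty.
\end{equation}
For a complex measure $\nu$ let $\theta_t\nu(x)=\int s_t(x,y)\,d\nu(y)$. The vertical square function and its localization to a cube $Q$ are
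\[
V\nu(x)=\Big(\int_0^\infty|\theta_t\nu(x)|^2\,\frac{dt}t\Big)^{1/2},\qquad
V_Q\nu(x)=\Big(\int_0^{\ell(Q)}|\theta_t\nu(x)|^2\,\frac{dt}t\Big)^{1/2}.
\]
A function $f$ is identified with the measure $f\mu$. Since $\Phi_t(x,\cdot)\in L^1(\mu)$ is bounded, $\theta_tf$ is defined for $f\in L^p(\mu)$, $1\le p\le\infty$, and $|\theta_t1|\le\sum_j\eta_j$.

We test only on doubling cubes with small boundary. Call $Q$ \emph{regular} if $0<\mu(2Q)\le\beta\mu(Q)$ and
\[
\mu(\{x\in2Q\colon d(x,\partial Q)\le u\ell(Q)\})\le\beta u\,\mu(Q),\qquad u>0.
\]
Here $\beta$ is a large constant that depends only on $n$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:size}--\eqref{eq:sum}, and let $1<p<\infty$, $A<\infty$ and $\delta>0$. Suppose that for each regular cube $Q$ there is a complex measure $\nu_Q$ such that
\begin{enumerate}
\item $\|\nu_Q\|\le A\mu(Q)$;
\item $|\nu_Q(Q\setminus E)|\ge\delta\mu(Q)$ for all Borel sets $E\subset Q$ with $\mu(E)\le\delta\mu(Q)$;
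\item $\int_Q(V_Q\nu_Q)^p\,d\mu\le A\mu(Q)$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\|Vf\|_{L^p(\mu)}\lesssim\|f\|_{L^{p,r}(\mu)},\qquad r=\min(p,2).
\end{equation}
In particular, $V$ is bounded on $L^p(\mu)$ if $p\le2$. Moreover, $V$ is bounded on $L^q(\mu)$ for $1<q<p$, and from complex measures to $L^{1,\infty}(\mu)$.
\end{thm}

Here $L^{p,r}$ is the Lorentz space. The converse is immediate: if \eqref{eq:main} holds, then $\nu_Q=1_Q\mu$ satisfies (1)--(3). No regularity in $x$ was assumed above. If there is a little, then it is enough to control $V_Q\nu_Q$ on a part of $Q$.

\begin{thm}\label{thm:x}
Assume \eqref{eq:size}--\eqref{eq:sum}. Assume also that
\begin{equation}\label{eq:xcont}
\int|s_t(x,y)-s_t(x',y)|\,d\mu(y)\le\gamma_k\qquad\text{if }|x-x'|<2^{-k}t,\ k\ge1,
\end{equation}
where $\sum_k\gamma_k^2<\infty$. Suppose that for each regular cube $Q$ there is a complex measure $\nu_Q$ satisfying \textup{(1)} and
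\begin{enumerate}
\item[($2'$)] $|\nu_Q(Q\setminus E)|\ge\delta\mu(Q)$ for all Borel sets $E\subset Q$ with
$\mu(E\cap\{V_Q\nu_Q\le A\})\le\delta\mu(Q)$.
\end{enumerate}
Then $V$ is bounded on $L^q(\mu)$ for all $1<q<\infty$, and from complex measures to $L^{1,\infty}(\mu)$.
\end{thm}

None of the three summability conditions can be relaxed, even for the Lebesgue measure. To state this, call a positive sequence a \emph{modulus} if $\omega_k/2\le\omega_{k+1}\le\omega_k$. This holds for $\omega_k=\omega(2^{-k})$ whenever $\omega$ is increasing and subadditive.

\begin{thm}\label{thm:sharp}
Let $\mu$ be the Lebesgue measure on $\R$, let $\eta$ be as above, and let $\omega$ and $\gamma$ be moduli. In each of the following cases there is a kernel satisfying \eqref{eq:size} and \eqref{eq:cont} with the stated properties.
\begin{enumerate}
\item[(a)] Either series in \eqref{eq:sum} diverges. Then \eqref{eq:xcont} holds, and $\nu_Q=1_Q\mu$ satisfies \textup{(1)--(3)} for all $p$ as well as $(2')$, but $V$ is unbounded on every $L^p$, $1<p<\infty$.
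\item[(b)] $\sum_k\gamma_k^2=\infty$. Then \eqref{eq:xcont} holds, and $\nu_Q=1_Q\mu$ satisfies \textup{(1)} and $(2')$, but $V$ is unbounded on every $L^p$, $1<p<\infty$.
\item[(c)] Condition \textup{(2)} is weakened to $\nu_Q(Q)=\mu(Q)$. Then \eqref{eq:xcont} holds, and there are functions $b_Q\ge0$ supported in $Q$ with $\int b_Q=|Q|$ and $V_Qb_Q\lesssim1$, but $V$ is unbounded on $L^2$.
\item[(d)] $p>2$. Then $\nu_Q=1_Q\mu$ satisfies \textup{(1)--(3)}, but \eqref{eq:main} fails for every $r>2$.
\end{enumerate}
\end{thm}

For example, if $\eta_j=(1+j)^{-a}$ and $\omega_k=k^{-b}$, then the local $Tb$ theorem holds if and only if $a>3/2$ and $b>1/2$.

We now place these results in the literature. Local $Tb$ theorems originate with Christ \cite{Ch}. For square functions and the Lebesgue measure they grew out of the solution of the Kato problem \cite{AHLMT}, and Hofmann \cite{Ho} treated $L^p$ test functions with $p>1$. The non-homogeneous theory has been developed for measures with $\mu(B(x,\rho))\lesssim\rho^m$ and kernels with
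\begin{equation}\label{eq:standard}
|s_t(x,y)|\lesssim\frac{t^\alpha}{(t+|x-y|)^{m+\alpha}},\qquad
|s_t(x,y)-s_t(x,z)|\lesssim\frac{|y-z|^\alpha}{(t+|x-y|)^{m+\alpha}},
\end{equation}
the latter for $|y-z|<t/2$, and for the upper doubling variant of this setting. These are the cases $\eta_j=C2^{-\alpha j}$, $\omega_k=C2^{-\alpha k}$ of our framework. The global theorem is in \cite{MM1}, and the local theorem with scale invariant testing is in \cite{MMO}.

Lacey and Martikainen \cite{LM} proved the local theorem with $L^2$ testing. They assume that on every cube there is a function $b_Q$, supported in $Q$ and with average one, such that $b_Q$ and $V_Qb_Q$ have bounded $L^2$ averages on $Q$. Martikainen and Mourgoglou \cite{MM2} replaced $L^2$ by $L^p$, $1<p<2$, both in these assumptions and in the conclusion. By H\"older's inequality such functions satisfy (1) and (2), so Theorem \ref{thm:main} contains both results. Even under \eqref{eq:standard} it says more, since the integrability of $b_Q$ is no longer tied to that of $V_Qb_Q$, and only regular cubes are tested.

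The strongest earlier theorem that we know of is due to Martikainen, Mourgoglou and Vuorinen \cite[Theorem 1.6]{MMV}; see \cite{MMV2} for a version on general sets. It requires the growth bound, \eqref{eq:standard}, and H\"older continuity in $x$. On doubling cubes with small boundary they take measures with $\nu_Q(Q)=\mu(Q)$ and $\|\nu_Q\|\le B\mu(Q)$, such that $|\nu_Q|(E)\le\|\nu_Q\|/(32B)$ when $\mu(E)\le\epsilon_0\mu(Q)$. They assume a weak type bound for $V_Q\nu_Q$ outside a set $U_Q$ with $|\nu_Q|(U_Q)\le\|\nu_Q\|/(16B)$. If $\delta=\epsilon_0/2$ and $A$ is large, then each set $E$ in $(2')$ has $\mu(E\setminus U_Q)\le\epsilon_0\mu(Q)$, and hence $|\nu_Q|(E)\le3\mu(Q)/32$. So their theorem is a special case of Theorem \ref{thm:x}.

For Calder\'on--Zygmund operators, Merlo, Mourgoglou and Puliatti \cite{MMP} have recently proved a local $Tb$ theorem with test measures in metric spaces, again with H\"older kernels and polynomial growth. Rougher kernels appear in $T1$ theorems. Grau de la Herr\'an and Hyt\"onen \cite{GH} reached $\sum_k\sqrt k\,\omega_k<\infty$ for non-homogeneous measures, and Li \cite{Li} reached the Dini condition $\sum_k\omega_k<\infty$ for the Lebesgue measure. Intrinsic square functions with Dini and log-Dini moduli are studied for doubling measures in \cite{ZK}.

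Our proof uses neither twisted martingale differences nor a big pieces $Tb$ theorem. We first show, for every measure, that $\theta_tf$ equals $\theta_t1$ times an average of $f$ over a random dyadic cube, up to a harmless error. Both series in \eqref{eq:sum} come from the fact that a block of $N$ martingale differences costs $\sqrt N$. This fact also underlies \cite{GH}, and blocks of length $2^i$ are used on the frequency side in \cite{Li}. Since the measure is arbitrary, the same estimate applies to $\mu+|\nu_Q|/\lambda$, with respect to which both $\mu$ and $\nu_Q$ have bounded densities. The idea of changing the measure is from \cite{MMV}, where $|\nu_Q|$ is used. A stopping time then controls $\theta_t1$ on a sawtooth region, and an iteration in the spirit of \cite{AHLMT,Ho} gives a Carleson estimate. Selecting the points that survive the stopping time with positive probability is a device of Nazarov, Treil and Volberg \cite{NTV}.

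We close with a remark on scope. As observed in \cite{LM}, under the growth bound the $L^2$ norm of the conical square function equals that of a vertical one, whose kernel is $s_t$ times a bounded function of $(x,t)$. So Theorem \ref{thm:main} with $p=2$ covers conical square functions too. We do use the geometry of $\R^n$, and we make no claim about metric spaces.

\subsection{Notation}
Balls are open, and $\|\nu\|=|\nu|(\R^n)$. The letter $C_n$ denotes dimensional constants. In Sections 2--6 implicit constants may depend on $n$, the exponents, $A$, $\delta$ and the three sums, but never on $\mu$. We also write:
\begin{itemize}
\item $\langle\nu\rangle_R=\nu(R)/\mu(R)$, understood as $0$ if $\mu(R)=0$;
\item $T_\rho\nu(x)=\nu(B(x,\rho))/\mu(B(x,\rho))$ for $x\in X$;
\item $k(t)$ for the integer $k$ with $2^k\le t/(2\sqrt n)<2^{k+1}$;
\item $\|\cdot\|_p$ for the $L^p(\mu)$ norm, and $\|F\|_{\LL^p}=\big\|(\int_0^\infty|F(\cdot,t)|^2\,dt/t)^{1/2}\big\|_p$;
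\item $d_\Omega(x)=d(x,\R^n\setminus\Omega)$ for an open set $\Omega$, with $d_{\R^n}=\infty$.
\end{itemize}

\section{Averaging operators and blocks of martingale differences}
We need Morse's extension of the Besicovitch covering theorem, see \cite{Mo} and \cite[Chapter I]{Gu}, in the following form. If each point $z$ of a bounded set is assigned a ball $B_z$ with $z\in\frac12B_z$, and the radii are bounded, then a countable subfamily covers the set with overlap at most $C_n$. Applying this to compact subsets of a level set, we see that
\[
M\nu(z)=\sup\{T_\rho|\nu|(x)\colon x\in X,\ \rho>2|x-z|\}
\]
satisfies
\begin{equation}\label{eq:M}
\mu(\{M\nu>\lambda\})\le C_n\|\nu\|/\lambda.
\end{equation}
Hence $M$ is bounded on $L^q(\mu)$ for $1<q\le\infty$.

The adjoint of $T_\rho$ is
\[
T_\rho^*v(y)=\int_{B(y,\rho)}\frac{v(x)}{\mu(B(x,\rho))}\,d\mu(x).
\]
Splitting $B(y,\rho)$ into $C_n$ sets of diameter less than $\rho$ shows that $T_\rho^*1\le C_n$.

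\begin{lem}\label{lem:adjoint}
The operators $M_u^*v=\sup_{k\in\Z}T^*_{u2^k}|v|$ are bounded on $L^q(\mu)$ for $1<q\le\infty$, uniformly in $u>0$.
\end{lem}
\begin{proof}
By interpolation it suffices to prove the weak $(1,1)$ estimate. We may take $v\ge0$ and restrict $k$ to a finite interval. Put $\rho_k=u2^k$, and let $\mathcal P_k$ be nested partitions of $\R^n$ into cubes of diameter $\rho_k/2$. For $P\in\mathcal P_k$ let $v_P=T^*_{\rho_k}(1_Pv)$. Then $\int v_P\,d\mu=\int_Pv\,d\mu$. Also, $v_P$ attains its maximum at every $y$ with $d(y,P)<\rho_k/2$, because then $P\subset B(y,\rho_k)$.

Suppose that $T^*_{\rho_k}v(y)>C_n\lambda$. At most $C_n$ cubes of $\mathcal P_k$ meet $B(y,\rho_k)$, so $v_{P'}(y)>\lambda$ for one of them. Let $P\supset P'$ be maximal among the cubes with $\max v_P>\lambda$. If $P\ne P'$, then $P\in\mathcal P_l$ with $l>k$, and $d(y,P)<\rho_k\le\rho_l/2$. So $v_P(y)>\lambda$ in either case. The maximal cubes $P$ are disjoint, and therefore
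\[
\mu(\{M_u^*v>C_n\lambda\})\le\sum_P\mu(\{v_P>\lambda\})\le\frac1\lambda\int v\,d\mu.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:vector}
For $1<p<\infty$ and uniformly in $a>0$,
\[
\|T_{at}g_{k(t)}\|_{\LL^p}\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_p.
\]
\end{lem}
\begin{proof}
Let $p\ge2$ and $0\le v\in L^{(p/2)'}(\mu)$. Use $|T_\rho g|^2\le T_\rho|g|^2$, and write $t=2\sqrt n\,u2^k$ with $1\le u<2$. This gives
\[
\iint|T_{at}g_{k(t)}|^2v\,d\mu\frac{dt}t\le\int_1^2\int\sum_k|g_k|^2\,M^*_{2\sqrt nau}v\,d\mu\frac{du}u,
\]
and Lemma \ref{lem:adjoint} applies.

For $p<2$ it suffices, by duality, to show $\|T_{at}^*F_t\|_{\LL^{p'}}\lesssim\|F_t\|_{\LL^{p'}}$. Since $|T_\rho^*F|^2\le C_nT^*_\rho|F|^2$ and $T_\rho v\le Mv$, we have
\[
\iint|T^*_{at}F_t|^2v\,d\mu\frac{dt}t\le C_n\iint|F_t|^2Mv\,d\mu\frac{dt}t.
\]
Now use the boundedness of $M$ on $L^{(p'/2)'}(\mu)$.
\end{proof}

Given a dyadic grid $\D$, let $\D_k$ consist of its cubes of side length $2^k$, and let $R_k(x)\in\D_k$ be the cube containing $x$. Set $E_kf(x)=\langle f\rangle_{R_k(x)}$ and $\Delta_k^N=E_k-E_{k+N}$.

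\begin{lem}\label{lem:block}
For $1<p<\infty$ and $N\ge1$ we have
\[
\Big\|\Big(\sum_k|\Delta_k^Nf|^2\Big)^{1/2}\Big\|_p\lesssim\sqrt N\|f\|_p.
\]
\end{lem}
\begin{proof}
We may restrict $k$ to a finite set. Then the vector $(\Delta_k^Nf)_k$ equals $\sum_l(\Delta^1_lf)v_l$, where $v_l\in\ell^2$ is the indicator of those $k$ in the set with $l-N<k\le l$. This is an $\ell^2$-valued martingale, and $\|v_l\|_{\ell^2}\le\sqrt N$. By Burkholder's inequality \cite{Bu}, the $L^p$ norm of a Hilbert space valued martingale is comparable to that of its square function. Applying this twice, we bound the left side by a constant times $\sqrt N\|(\sum_l|\Delta_l^1f|^2)^{1/2}\|_p\lesssim\sqrt N\|f\|_p$.
\end{proof}

\section{First steps of the proof}
\subsection{Randomizing the grid}
Let $w_i$, $i\in\Z$, be independent and uniformly distributed in $\{0,1\}^n$. As in \cite{Hy}, let $\D_k$ be the standard dyadic cubes of side length $2^k$, translated by $\sum_{i<k}2^iw_i$. The symbols $\Prob$ and $\E$ refer to $w$. Almost surely a given point $x$ is interior to all the cubes $R_k(x)$. In particular these cubes have positive measure if $x\in X$.

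The partition $\D_k$ depends only on $(w_i)_{i<k}$, and for $l\ge k$,
\begin{equation}\label{eq:cond}
\Prob\big(R_l(x)\ne R_l(y)\mid(w_i)_{i<k}\big)\le n(|x-y|+2^k)2^{-l}.
\end{equation}
Indeed, in each coordinate direction at most $2^{-k}|x-y|+1$ hyperplanes of $\D_k$ separate $x$ from $y$. Each of them is a hyperplane of $\D_l$ with conditional probability $2^{k-l}$. Taking expectations and letting $k\to-\infty$, we also get
\begin{equation}\label{eq:sep}
\Prob\big(R_{k(t)}(x)\ne R_{k(t)}(y)\big)\le4n^{3/2}|x-y|/t.
\end{equation}

\subsection{Replacing a function by its average}
The next estimate is the only place where \eqref{eq:sum} is used in full. It involves no testing condition.

\begin{prop}\label{prop:error}
Assume \eqref{eq:size}--\eqref{eq:sum} and define
\[
\mathcal Ef(x,t)=\E\,\big|\theta_tf(x)-E_{k(t)}f(x)\,\theta_t1(x)\big|.
\]
Then $\|\mathcal Ef\|_{\LL^p}\lesssim\|f\|_p$ for $1<p<\infty$.
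\end{prop}
\begin{proof}
With $k=k(t)$ we have $\mathcal Ef\le\mathrm I+\mathrm{II}$, where
\[
\mathrm I=\E|\theta_t(f-E_kf)(x)|,\qquad
\mathrm{II}=\int\Phi_t(x,y)\,\E|E_kf(y)-E_kf(x)|\,d\mu(y).
\]

For the first term, expand in $L^p(\mu)$
\[
f-E_kf=\sum_{i\ge0}G_k^i,\qquad G^i_k=(E_{k+1-2^{i+1}}-E_{k+1-2^i})f.
\]
The function $G_k^i$ has integral zero on each $R\in\D_{k+1-2^i}$. The centre $c_R$ of such a cube satisfies $|y-c_R|<2^{-2^i}t$ for $y\in R$. Subtracting $s_t(x,c_R)$ from the kernel on each $R$ and using \eqref{eq:cont}, we obtain
\[
|\theta_tG_k^i(x)|\le\omega_{2^i}\sum_j\eta_jT_{2^jt}|G_k^i|(x).
\]
Each $G_k^i$ is a block of length $2^i$. So Minkowski's inequality and Lemmas \ref{lem:vector} and \ref{lem:block} give
\[
\|\mathrm I\|_{\LL^p}\lesssim\sum_j\eta_j\sum_i2^{i/2}\omega_{2^i}\|f\|_p\lesssim\|f\|_p.
\]
In the last step we used that $\omega$ is non-increasing, so that the sum over $i$ is dominated by $\sum_k\omega_k/\sqrt k$.

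For the second term, fix an integer $c$ with $2^c\ge10n^{3/2}$. Let $y\in B(x,2^jt)$ and $l=k+j+c$. By \eqref{eq:cond}, the event $R_l(x)=R_l(y)$ has probability at least $1/2$ conditionally on $(w_i)_{i<k}$. These variables determine $E_kf$, and on the event we have $E_lf(x)=E_lf(y)$. Hence, with $H_k^j=\Delta_k^{j+c}f$,
\begin{align*}
\E|E_kf(y)-E_kf(x)|&\le2\,\E\big[1_{\{R_l(x)=R_l(y)\}}|E_kf(y)-E_kf(x)|\big]\\
&\le2\,\E\big[|H_k^j(y)|+|H^j_k(x)|\big].
\end{align*}
It follows that
\[
\mathrm{II}\le2\sum_j\eta_j\,\E\big[T_{2^jt}|H_k^j|(x)+|H_k^j(x)|\big].
\]
The same two lemmas give $\|\mathrm{II}\|_{\LL^p}\lesssim\sum_j\eta_j\sqrt{j+c}\,\|f\|_p\lesssim\|f\|_p$.
\end{proof}

\subsection{Replacing a measure by its average}
For a complex measure $\nu$ and $\lambda>0$ let
\[
\mathcal R_\lambda=\{(x,t)\in X\times(0,\infty)\colon T_\rho|\nu|(x)\le\lambda\text{ for all }\rho\ge t\}.
\]

\begin{prop}\label{prop:measure}
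There is a function $e\ge0$ with $\|e\|_{\LL^p}^p\lesssim\lambda^{p-1}\|\nu\|$ for $1<p<\infty$, such that for $(x,t)\in\mathcal R_\lambda$ and $R=R_{k(t)}(x)$,
\[
\E\Big[1_{\{|\langle\nu\rangle_R|\le\lambda\}}\big|\theta_t\nu(x)-\langle\nu\rangle_R\,\theta_t1(x)\big|\Big]\le e(x,t).
\]
\end{prop}
\begin{proof}
Let $\sigma=\mu+|\nu|/\lambda$, and write $\nu=b\sigma$ and $h=|b|/\lambda$. Then $0\le h\le1$ and $\mu=(1-h)\sigma$. Moreover,
\[
\|\lambda h\|^p_{L^p(\sigma)}=\|b\|_{L^p(\sigma)}^p\le\lambda^{p-1}\|\nu\|.
\]
If $(x,t)\in\mathcal R_\lambda$, then $\sigma(B(x,\rho))\le2\mu(B(x,\rho))$ for all $\rho\ge t$. So the kernel $\frac121_{\mathcal R_\lambda}(x,t)s_t(x,y)$ satisfies \eqref{eq:size} and \eqref{eq:cont} with $\sigma$ in place of $\mu$. Let $\mathcal E^\sigma$ be the operator of Proposition \ref{prop:error} for this kernel and this measure, and put $e=2\mathcal E^\sigma b+2\lambda\mathcal E^\sigma h$. The norm estimate for $e$ follows from that proposition, since $\mu\le\sigma$.

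Almost surely $\mu(R)>0$, and then $\nu-\langle\nu\rangle_R\,\mu$ has total mass zero on $R$. Its density $b+\langle\nu\rangle_R(h-1)$ is therefore unchanged when we subtract its $\sigma$-average over $R$. Writing $\langle\cdot\rangle^\sigma_R$ for this average, we get
\[
\nu-\langle\nu\rangle_R\,\mu=\big[(b-\langle b\rangle_R^\sigma)+\langle\nu\rangle_R(h-\langle h\rangle_R^\sigma)\big]\sigma.
\]
Now integrate $s_t(x,\cdot)$ against both sides, and take expectations over the event $|\langle\nu\rangle_R|\le\lambda$.
\end{proof}

\section{The stopping time in a regular cube}
In Sections 4--6 we assume the hypotheses of either Theorem \ref{thm:main} or Theorem \ref{thm:x}. In the latter case $p\in(1,\infty)$ is arbitrary. Set $\kappa=\delta/(32\max(\beta,n^{3/2}))$. Note that $\delta<1$, since $E=Q$ cannot be admissible in (2) or $(2')$.

\begin{prop}\label{prop:saw}
Every regular cube $Q$ contains a compact set $G_Q$ with $\mu(G_Q)\ge\delta\mu(Q)/8$ such that
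\[
\Sigma_Q(x)=\Big(\int_{\{t\colon d(x,G_Q)/\kappa<t<\kappa\ell(Q)\}}|\theta_t1(x)|^2\,\frac{dt}t\Big)^{1/2}
\]
satisfies $\|\Sigma_Q\|_p^p\lesssim\mu(Q)$.
\end{prop}
\begin{proof}
Write $\nu=\nu_Q$. Let $U=\emptyset$ in the case of Theorem \ref{thm:main}, and $U=\{V_Q\nu>A\}$ in the case of Theorem \ref{thm:x}. In both cases,
\begin{equation}\label{eq:stable}
E\subset Q,\quad\mu(E\setminus U)\le\delta\mu(Q)\quad\Longrightarrow\quad|\nu(Q\setminus E)|\ge\delta\mu(Q).
\end{equation}
By (1) and \eqref{eq:M} we can fix $\lambda\lesssim1$ with $\lambda\ge2A/\delta$ and $\mu(\{M\nu>\lambda\})\le\delta\mu(Q)/32$. Let $e$ be the function from Proposition \ref{prop:measure}, and put $\bar e(x)=\|e(x,\cdot)\|_{L^2(dt/t)}$. Then $\|\bar e\|_p^p\lesssim\mu(Q)$.

For each $w$ consider the maximal cubes $R\in\D$, $R\subset Q$, which satisfy one of the conditions
\[
\text{(i)}\quad|\nu(R)|\le\tfrac\delta2\mu(R),\qquad\qquad\text{(ii)}\quad|\nu(R)|>\lambda\mu(R).
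\]
Let $F_w$ be the part of $Q$ not covered by them. Let $E$ be the part of $Q$ not covered by those of type (i). Then $|\nu(Q\setminus E)|\le\delta\mu(Q)/2$, so \eqref{eq:stable} forces $\mu(E\setminus U)>\delta\mu(Q)$. The cubes of type (ii) have total measure at most $\|\nu\|/\lambda\le\delta\mu(Q)/2$. Hence $\mu(F_w\setminus U)\ge\delta\mu(Q)/2$ for every $w$. By Fubini's theorem, the set
\[
G_0=\{z\in(X\cap Q)\setminus U\colon\Prob(z\in F_w)\ge\delta/4\}
\]
has measure at least $\delta\mu(Q)/4$.

Remove from $G_0$ the three sets
\[
\{M\nu>\lambda\},\qquad\{z\in Q\colon d(z,\partial Q)\le\kappa\ell(Q)\},\qquad\{\bar e>C\}.
\]
If $C\lesssim1$ is large enough, each has measure at most $\delta\mu(Q)/32$. For the second set this is the regularity of $Q$. Let $G=G_Q$ be a compact subset of what remains, with $\mu(G)\ge\delta\mu(Q)/8$.

Suppose that $x\in X$ and $d(x,G)/\kappa<t<\kappa\ell(Q)$. Choose $z\in G$ with $|x-z|<\kappa t$, and let $k=k(t)$. Since $z$ is far from $\partial Q$, we have $x\in Q$ and $R_k(z)\subset Q$. Since $M\nu(z)\le\lambda$, we have $(x,t)\in\mathcal R_\lambda$. By \eqref{eq:sep}, the event
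\[
\{z\in F_w\}\cap\{R_k(x)=R_k(z)\}
\]
has probability at least $\delta/4-\delta/8$. On this event $R=R_k(x)$ satisfies neither (i) nor (ii), so $\delta/2<|\langle\nu\rangle_R|\le\lambda$. Proposition \ref{prop:measure} now gives the pointwise bound
\begin{equation}\label{eq:point}
\frac{\delta^2}{16}|\theta_t1(x)|\le|\theta_t\nu(x)|+e(x,t).
\end{equation}
Thus $\Sigma_Q\lesssim1_Q(V_Q\nu+\bar e)$. In the case of Theorem \ref{thm:main}, condition (3) finishes the proof.

In the case of Theorem \ref{thm:x}, both $V_Q\nu$ and $\bar e$ are bounded on $G$. So \eqref{eq:point} shows that
\[
\int_0^{\kappa\ell(Q)}|\theta_t1(z)|^2\,\frac{dt}t\lesssim1,\qquad z\in G.
\]
Given $x\in X\setminus G$, let $z$ be a nearest point of $G$. By \eqref{eq:xcont},
\[
\int_{2|x-z|}^\infty|\theta_t1(x)-\theta_t1(z)|^2\,\frac{dt}t\le\sum_{k\ge1}\gamma_k^2.
\]
Hence $\Sigma_Q\lesssim1_Q$, which is more than we need.
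\end{proof}

\section{The Carleson estimate for $\theta_t1$}
The following covering lemma fixes the constant $\beta$. Selections of this kind are familiar from the non-homogeneous good lambda method; see \cite{To,MMV}.

\begin{lem}\label{lem:whitney}
Let $\Omega$ be bounded and open, with $\mu(\Omega)>0$. There are finitely many regular cubes $Q_i\subset\Omega$, with overlap at most $C_n$, such that $\sum_i\mu(Q_i)\ge\mu(\Omega)/4$ and $d_\Omega\le C_n\ell(Q_i)$ on $Q_i$.
\end{lem}
\begin{proof}
The maximal standard dyadic cubes $P$ with $10P\subset\Omega$ partition $\Omega$. On $4P$ we have $3\ell(P)\le d_\Omega\le C_n\ell(P)$, so the cubes $4P$ have overlap at most $N=N(n)$. The cubes with $\mu(4P)>2N\mu(P)$ carry at most half of the mass of $\Omega$. Among the others, choose finitely many of positive measure that carry at least a quarter of it.

Let $P$ be a chosen cube, and let $\pi$ be the image of $\mu|_{4P}$ under $x\mapsto|x-c_P|_\infty$. By the weak $(1,1)$ estimate for the maximal function on $\R$, there is $\rho\in(\ell(P)/2,\ell(P))$ with
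\[
\pi([\rho-s,\rho+s])\le Cs\,\mu(4P)/\ell(P),\qquad s>0.
\]
The cube $Q$ with centre $c_P$ and side length $2\rho$ satisfies $P\subset Q$ and $2Q\subset4P$. Since $\mu(4P)\le2N\mu(Q)$, it is regular once $\beta$ is a large enough multiple of $N$.
\end{proof}

For an open set $\Omega$ define
\[
S_\Omega(x)=\Big(\int_0^{d_\Omega(x)}|\theta_t1(x)|^2\,\frac{dt}t\Big)^{1/2}.
\]

\begin{prop}\label{prop:carleson}
For every open set $\Omega$ we have $\|S_\Omega\|_p\lesssim\mu(\Omega)^{1/p}$.
\end{prop}
\begin{proof}
By monotone convergence we may consider only bounded sets, and restrict the integral defining $S_\Omega$ to $\epsilon<t<1/\epsilon$. Since $\theta_t1$ is bounded, the best constant $K$ in the estimate is then finite. We bound it independently of $\epsilon$.

Let $Q_i$ be the cubes of Lemma \ref{lem:whitney}, and put $G=\bigcup_iG_{Q_i}$ and $\Omega'=\Omega\setminus G$. The set $\Omega'$ is open. By the bounded overlap, $\mu(\Omega')\le(1-c)\mu(\Omega)$ with $c=\delta/C_n$. We claim that
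\begin{equation}\label{eq:step}
S_\Omega\le S_{\Omega'}+\max_i\Sigma_{Q_i}+C1_\Omega.
\end{equation}
Fix $x\in X\cap\Omega$, and choose $i$ with $d:=d(x,G)=d(x,G_{Q_i})$. We have $d_{\Omega'}(x)=\min(d_\Omega(x),d)$ and $d_\Omega(x)\le d+C_n\ell(Q_i)$. So the scales that occur in $S_\Omega(x)$ but not in $S_{\Omega'}(x)$ satisfy $d\le t<d+C_n\ell(Q_i)$. If such a scale does not occur in $\Sigma_{Q_i}(x)$ either, then
\[
d\le t\le d/\kappa\qquad\text{or}\qquad\kappa\ell(Q_i)\le t\le2C_n\ell(Q_i).
\]
These two ranges have bounded $dt/t$ measure, and $\theta_t1$ is bounded. This proves \eqref{eq:step}.

By Proposition \ref{prop:saw}, $\|\max_i\Sigma_{Q_i}\|_p^p\lesssim\sum_i\mu(Q_i)\lesssim\mu(\Omega)$. Taking norms in \eqref{eq:step}, we find $K\le(1-c)^{1/p}K+C$. Hence $K\lesssim1$.
\end{proof}

\section{The paraproduct and the end of the proof}
Let $\nu$ be a complex measure, or let $\nu=f\mu$ with $f\in L^p(\mu)$. Let $m(x,t)$ be the least $\lambda\ge0$ with
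$\Prob(|\langle\nu\rangle_{R_{k(t)}(x)}|\le\lambda)\ge1/2$. Our paraproduct is
\[
\Pi(x)=\Big(\int_0^\infty m(x,t)^2|\theta_t1(x)|^2\,\frac{dt}t\Big)^{1/2}.
\]
We estimate it by level sets, as in the Carleson embedding of \cite{MM2}. Put $M_\D\nu(z)=\sup_k\langle|\nu|\rangle_{R_k(z)}$ and
\[
\Omega_\lambda=\{z\in\R^n\colon\Prob(M_\D\nu(z)>\lambda)>1/4\}.
\]
Almost surely $M_\D\nu$ is lower semicontinuous at a given point, so $\Omega_\lambda$ is open by Fatou's lemma. Fubini's theorem and the dyadic weak $(1,1)$ estimate give, for measures and for functions respectively,
\begin{equation}\label{eq:Omega}
\mu(\Omega_\lambda)\le\frac{4\|\nu\|}\lambda,\qquad\qquad
\mu(\Omega_\lambda)\le\frac8\lambda\int_{\{|f|>\lambda/2\}}|f|\,d\mu.
\end{equation}

If $t>16n^{3/2}d_{\Omega_\lambda}(x)$, then by \eqref{eq:sep} there is $z\notin\Omega_\lambda$ that lies in $R_{k(t)}(x)$ with probability at least $3/4$. Therefore
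\begin{equation}\label{eq:median}
t>16n^{3/2}d_{\Omega_\lambda}(x)\quad\Longrightarrow\quad m(x,t)\le\lambda.
\end{equation}
Write $\Pi^2=\sum_{l\in\Z}\Pi_l^2$, where $\Pi_l^2$ is the part of the integral on which $2^l<m(x,t)\le2^{l+1}$. By \eqref{eq:median} we have $\Pi_l\lesssim2^l(S_{\Omega_{2^l}}+1_{\Omega_{2^l}})$. So Proposition \ref{prop:carleson} gives
\begin{equation}\label{eq:Pil}
\|\Pi_l\|_p\lesssim2^l\mu(\Omega_{2^l})^{1/p}.
\end{equation}

\subsection{The bound for functions}
Let $\nu=f\mu$. Averaging over the event in the definition of $m$, we get
\[
|\theta_tf(x)|\le m(x,t)|\theta_t1(x)|+2\mathcal Ef(x,t).
\]
Hence $\|Vf\|_p\lesssim\|\Pi\|_p+\|f\|_p$ by Proposition \ref{prop:error}. Let $r=\min(p,2)$. Then $\|f\|_p\lesssim\|f\|_{L^{p,r}(\mu)}$, and
\[
\|\Pi\|_p\le\Big(\sum_l\|\Pi_l\|_p^r\Big)^{1/r}.
\]
The latter follows from $\ell^p\subset\ell^2$ if $p\le2$, and from the triangle inequality in $L^{p/2}$ if $p\ge2$.

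Put $a_l=2^l\mu(\{|f|>2^l\})^{1/p}$, so that $\|a\|_{\ell^r}\sim\|f\|_{L^{p,r}(\mu)}$. By \eqref{eq:Omega},
\[
\mu(\Omega_{2^l})\lesssim\sum_{i\ge-1}2^i\mu(\{|f|>2^{l+i}\}).
\]
Then \eqref{eq:Pil} gives $\|\Pi_l\|_p\lesssim\sum_{i\ge-1}2^{-i/p'}a_{l+i}$. Young's inequality now yields \eqref{eq:main}.

\subsection{The bound for measures}
Fix $\lambda>0$. By \eqref{eq:M} and \eqref{eq:Omega}, the set $Z=\Omega_\lambda\cup\{M\nu>\lambda\}$ has measure $\lesssim\|\nu\|/\lambda$. If $x\in X\setminus Z$, then for all $t$ we have $(x,t)\in\mathcal R_\lambda$ and, by \eqref{eq:median}, $m(x,t)\le\lambda$. Thus Proposition \ref{prop:measure} gives
\[
|\theta_t\nu(x)|\le m(x,t)|\theta_t1(x)|+2e(x,t).
\]
Only the terms $\Pi_l$ with $2^l<\lambda$ are present outside $Z$. So \eqref{eq:Pil} and \eqref{eq:Omega} imply
\[
\|1_{X\setminus Z}V\nu\|_p\lesssim\sum_{2^l<\lambda}2^{l/p'}\|\nu\|^{1/p}+\|e\|_{\LL^p}\lesssim\big(\lambda^{p-1}\|\nu\|\big)^{1/p}.
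\]
By Chebyshev's inequality, $\mu(\{V\nu>\lambda\})\lesssim\|\nu\|/\lambda$.

The sublinear operator $V$ is thus of weak type $(1,1)$ and maps $L^{p,1}(\mu)$ to $L^p(\mu)$. The Marcinkiewicz theorem for Lorentz spaces \cite[Chapter V]{SW} shows that it is bounded on $L^q(\mu)$ for $1<q<p$. In the case of Theorem \ref{thm:x} the exponent $p$ was arbitrary. Theorems \ref{thm:main} and \ref{thm:x} are proved.

\section{The counterexamples}
We prove Theorem \ref{thm:sharp}. Constants may now depend on the given sequences. It is enough to verify \eqref{eq:size}, \eqref{eq:cont} and \eqref{eq:xcont} up to a constant factor, since the kernel can be rescaled. We are also free to decrease $\eta$ and $\omega$. Note that every modulus is $\gtrsim2^{-k}$, and that $\Phi_t(x,y)\gtrsim1/t$ for $|x-y|<t$.

Let $\psi(x)=\max(1-|x|,0)$ and $\psi_\rho=\rho^{-1}\psi(\cdot/\rho)$. The Fourier transform $\widehat\psi(\xi)=(\sin\pi\xi/\pi\xi)^2$ vanishes at the non-zero integers.

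For part (a) we use the classical imaginary Riesz products. For a finite non-empty set $\Lambda\subset\Z$ let
\[
g_\Lambda(x)=\operatorname{Im}\prod_{l\in\Lambda}\big(1+\mathrm i|\Lambda|^{-1/2}\cos(2\pi4^lx)\big).
\]
Then $|g_\Lambda|\le2$ and $|g_\Lambda'|\lesssim4^{\max\Lambda}$. Write $\mathfrak m(g)=\lim_{N\to\infty}\frac1{2N}\int_{-N}^Ng$. Finite expansions in base $4$ with digits $0,\pm1$ are unique, and so
\begin{equation}\label{eq:riesz}
\mathfrak m(g_\Lambda)=0,\qquad\mathfrak m\big(g_\Lambda\cos(2\pi4^l\cdot)\big)=\tfrac12|\Lambda|^{-1/2}1_\Lambda(l),\quad l\in\Z.
\end{equation}
The kernels in part (a) will vanish unless $2\rho\le t<4\rho$ for some $\rho=4^{-h}$, $h\in\Z$. Let $J_L$ be the set of such $t$ with $|h|\le L$, and let $F_L(x)=\sum_{|l|\le2L}\cos(2\pi4^lx)$. In both examples $\theta_tF_L$ is a uniform limit of trigonometric sums, so its mean exists.

\begin{lem}\label{lem:transfer}
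If $\sum_j\eta_j<\infty$ and $V$ is bounded on $L^p$ for some $1<p<\infty$, then $\inf_{t\in J_L}|\mathfrak m(\theta_tF_L)|$ is bounded in $L$.
\end{lem}
\begin{proof}
Apply the $L^p$ bound to $F_L1_{[-2N,2N]}$. As $N\to\infty$, the contribution of the rest of $F_L$ to $\theta_tF_L(x)$ tends to zero, uniformly for $|x|\le N$ and $t\in J_L$. So the inequalities of Minkowski and H\"older give
\[
\Big(\int_{J_L}|\mathfrak m(\theta_tF_L)|^2\,\frac{dt}t\Big)^{1/2}\lesssim\mathfrak m(|F_L|^p)^{1/p}\lesssim\sqrt L.
\]
The last step is the equivalence of the $L^p$ and $L^2$ norms of lacunary sums \cite[Chapter V]{Zy}. Since $\int_{J_L}dt/t\sim L$, the claim follows.
\end{proof}

\subsection{The case $\sum_k\omega_k/\sqrt k=\infty$}
Replacing $\omega_k$ by $\min(\omega_k,k^{-1/2})$, we may assume $\omega_k\to0$. The series still diverges: either the sequence is eventually unchanged, or infinitely many blocks $k/2<k'\le k$ each contribute at least a constant. For $i\ge0$ set
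\[
m_i=2^{i+3},\qquad a_i=\omega_{m_i}-\omega_{m_{i+1}},\qquad\Lambda_i=\Z\cap[2^i,2^{i+1}),
\]
and let $\phi=\sum_ia_ig_{\Lambda_i}$. This function is bounded and $1$-periodic, with mean zero. We have $|g_{\Lambda_i}'|\lesssim2^{m_i/2}$, and $a_i\le2^{k-m_i}\omega_k$ if $m_i<k$. So for $|y-z|\le2^{-k}$,
\[
|\phi(y)-\phi(z)|\lesssim\sum_{m_i\ge k}a_i+\sum_{m_i<k}a_i2^{m_i/2-k}\lesssim\omega_k.
\]
Also $\sum_i2^{i/2}a_i\gtrsim\sum_i2^{i/2}\omega_{m_i}=\infty$, because $\omega_{m_i}=\sum_{i'\ge i}a_{i'}$.

For $2\rho\le t<4\rho$, $\rho=4^{-h}$, define
\[
s_t(x,y)=\psi_\rho(x-y)\phi(y/\rho).
\]
This kernel is supported in $|x-y|\le t/2$. It satisfies \eqref{eq:size} and \eqref{eq:cont}, with $\eta$ cut down to one non-zero term, and it satisfies \eqref{eq:xcont} with $\gamma_k\sim2^{-k}$. Since $\widehat\psi$ vanishes at the non-zero integers, $\theta_t1=0$. Hence $\theta_t1_Q(x)=0$ for $x\in Q$ and $t<d(x,\partial Q)$, and
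\begin{equation}\label{eq:log}
V_Q1_Q(x)^2\lesssim1+\log\frac{\ell(Q)}{d(x,\partial Q)},\qquad x\in Q.
\end{equation}
This gives (3) for all $p$. It also gives $(2')$ with $\delta=1/4$, since $V_Q1_Q\lesssim1$ on $\frac12Q$. But for $t\in J_L$, \eqref{eq:riesz} shows that
\[
\mathfrak m(\theta_tF_L)=\mathfrak m\big(\phi(4^h\cdot)F_L\big)\ge\frac12\sum_{2^{i+1}\le L}2^{i/2}a_i,
\]
which tends to infinity with $L$. By Lemma \ref{lem:transfer}, $V$ is unbounded on every $L^p$.

\subsection{The case $\sum_j\eta_j\sqrt{j+1}=\infty$}
Let $c_i=2^{i/2}\sum_{2^i\le j<2^{i+1}}\eta_j$, so that $\sum_ic_i=\infty$. By decreasing $\eta$ we can arrange that also $\sum_ic_i^2<\infty$. To do so, first reduce each $c_i$ to at most $1$, and then divide it by $1+c_0+\dots+c_i$. The tails $\tau_k=\sum_{j\ge k}\eta_j$ are then finite, and by Young's inequality
\[
\sum_{k\ge1}\tau_k^2\le\sum_i\Big(\sum_{i'\ge i}2^{(i-i')/2}c_{i'}\Big)^2<\infty.
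\]
Let now $\Lambda_j=\Z\cap[-j/2,-1]$. For $2\rho\le t<4\rho$, $\rho=4^{-h}$, define
\[
s_t(x,y)=\sum_{j\ge2}\eta_j\,g_{\Lambda_j}(x/\rho)\big[\psi_\rho(x-y)-\psi_{2^j\rho}(x-y)\big].
\]
The $j$th term is supported in $|x-y|\le2^{j-1}t$, and the $g_{\Lambda_j}$ are uniformly bounded and uniformly Lipschitz. So \eqref{eq:size}, \eqref{eq:cont} and \eqref{eq:xcont} hold with both moduli $\sim2^{-k}$. Again $\theta_t1=0$. Thus for $x\in Q$ and $t\le2^{-k}d(x,\partial Q)$ we have $|\theta_t1_Q(x)|=|\theta_t1_{\R\setminus Q}(x)|\lesssim\tau_k$. Therefore \eqref{eq:log} holds, and with it all the testing conditions.

If $l\in\Lambda_j$, then $\widehat\psi(4^l)\ge1/2$ and $\widehat\psi(2^j4^l)=0$. So for $t\in J_L$, \eqref{eq:riesz} gives
\[
\mathfrak m(\theta_tF_L)=\sum_{j\ge2}\frac{\eta_j}{2|\Lambda_j|^{1/2}}\sum_{\substack{l\in\Lambda_j\\|h+l|\le2L}}\widehat\psi(4^l)\gtrsim\sum_{2\le j\le2L}\eta_j\sqrt j.
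\]
This tends to infinity with $L$, and Lemma \ref{lem:transfer} completes the proof of (a).

\subsection{The remaining cases}
We take $s_t(x,y)=a(x,t)\psi_{t/2}(x-y)$ with $0\le a\lesssim1$. Then \eqref{eq:size} and \eqref{eq:cont} hold, and $\theta_t1=a$. The left side of \eqref{eq:xcont} is $\lesssim|a(x,t)-a(x',t)|+|x-x'|/t$. Also, for $f_N=1_{[-2N,2N]}$ we have $\theta_tf_N(x)=a(x,t)$ when $|x|\le N$ and $t\le N$. Let $g(x)=\max(-\cos2\pi x,0)$, which vanishes on $\Z+[-1/4,1/4]$.

\smallskip
\emph{Part} (b). Let $a(x,t)=\gamma_ig(x)$ for $2^i\le t<2^{i+1}$, $i\ge1$, and $a=0$ for $t<2$. If $|x-x'|<2^{-k}t$, then
\[
|a(x,t)-a(x',t)|\lesssim\gamma_i\min(1,2^{i-k})\le\gamma_k.
\]
The function $V_Q1_Q$ vanishes identically if $\ell(Q)\le2$, and on at least a third of $Q$ otherwise. So $(2')$ holds with $\delta=1/6$. But $\|Vf_N\|_p^p\gtrsim N(\sum_{2^{i+1}\le N}\gamma_i^2)^{p/2}$, so $V$ is unbounded on $L^p$.

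\smallskip
\emph{Part} (c). Let $a(x,t)=g(2^{-i}x)$ for $2^{i-4}\le t<2^{i-3}$, $i\ge4$, and $a=0$ for $t<1$. Then \eqref{eq:xcont} holds with $\gamma_k\sim2^{-k}$, and $\|Vf_N\|_2^2\gtrsim N\log N$ for large $N$. If $\ell(Q)<64$, take $b_Q=1_Q$. Otherwise let $2^{i_0+2}\le\ell(Q)<2^{i_0+3}$, choose $x_Q\in2^{i_0}\Z$ with $[x_Q,x_Q+1]\subset Q$, and take $b_Q=|Q|1_{[x_Q,x_Q+1]}$.

At the scales with $i\le i_0$, the function $\psi_{t/2}*b_Q$ is supported in $|x-x_Q|\le2^{i-3}$, where $a$ vanishes. The remaining scales $t\le\ell(Q)$ are comparable to $\ell(Q)$, and for them $|\theta_tb_Q|\lesssim1$. Hence $V_Qb_Q\lesssim1$.

\smallskip
\emph{Part} (d). Fix $N\ge1$. Let $n_0=0$ and $n_{k+1}=n_k+\lceil2^{2(N-k)/p}\rceil$ for $0\le k<N$. Let $H_k$ be the set of $x\in[0,1)$ whose binary digits in the positions $n_1,\dots,n_k$ vanish. It has measure $2^{-k}$, and it is a union of intervals of length $2^{-n_k}$. Take
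\[
a_N(x,t)=1_{H_N}(x)1_{(2^{-n_N},1)}(t).
\]
If $2^{-n_{k+1}}<\ell(Q)\le2^{-n_k}$, then
\[
|Q\cap H_N|\lesssim2^{k-N}|Q|,\qquad(V_Q1)^2\lesssim(n_N-n_k)1_{H_N}\lesssim2^{2(N-k)/p}1_{H_N}.
\]
For smaller cubes $V_Q1=0$, and for larger ones we use $\int(V1)^p\lesssim1$. Since $V_Q1_Q\le V_Q1$, condition (3) holds uniformly in $N$.

The function $f=\sum_{k<N}2^{k/p}1_{H_k}$ has $\|f\|_{L^{p,r}}\lesssim N^{1/r}$. If $x\in H_k$ and $t\le2^{-n_k}$, then $\psi_{t/2}*1_{H_k}(x)\ge1/2$. So on $H_N$,
\[
(Vf)^2\gtrsim\sum_{k<N}2^{2k/p}(n_{k+1}-n_k)\ge N2^{2N/p},
\]
and $\|Vf\|_p\gtrsim\sqrt N$. Finally, let $a(x,t)=\sum_Na_N(x-3N,t)$. An interval of length at most $1$ meets at most one of the pieces, and a longer interval $Q$ meets $\lesssim|Q|$ of them. So (3) still holds, while \eqref{eq:main} fails for every $r>2$. Theorem \ref{thm:sharp} is proved.

\end{document}
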